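# A homogeneous Boolean algebra with a non-simple automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove in ZFC that there is a homogeneous Boolean algebra whose automorphism group is not simple, and that every abelian group is a quotient of such an automorphism group.

## Introduction

The familiar homogeneous Boolean algebras (see Definition 1) have simple automorphism groups. The basic result is Anderson's:

**Theorem ([An]):** The automorphism group of the countable atomless Boolean algebra is simple.

The same holds for every $\sigma$-complete homogeneous algebra, and it was asked whether homogeneity alone suffices (see [vDMR] and the survey [StRu]). Koppelberg and van Douwen found consistent counterexamples:

**Theorem ([Ko]):** Under $CH$, there is a homogeneous Boolean algebra of cardinality $\aleph_1$, with a countable dense subalgebra, whose automorphism group is not simple.

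**Theorem ([vD]):** If every automorphism of $\mathcal P(\omega)/fin$ is trivial, then $\mathbb Z$ is a quotient of $Aut(\mathcal P(\omega)/fin)$.

The hypothesis of the second theorem is consistent by [Sh2], but under $CH$ the group in question is simple. As far as we know, it has remained open whether a counterexample exists in $ZFC$. We construct one of cardinality $2^{\aleph_0}$, as well as arbitrarily large ones, and we determine which groups occur as proper quotients. Unlike Koppelberg's algebra, ours have no countable dense subalgebra.

The plan resembles the construction of a Borel maximal cofinitary group by Horowitz and Shelah [HwSh]. They let a free group act through its finite quotients, and show that a permutation which is not accounted for by a group word stays away from all words along some sequence. They then deal with that permutation on a sparse set which follows a branch of a tree, using the fact that distinct branches have finite intersection. We treat the unwanted automorphisms of a Boolean algebra in a similar way. In [HwSh] the branch is a code for the permutation. Here definability is not an issue, and we choose the branch by counting.

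Destroying an automorphism by filling one gap and keeping its image unfilled is the method used for rigid algebras in [Sh1], [Mo] and [Sh3]. The additional task here is to keep adding automorphisms, so that the algebra becomes homogeneous. The homomorphism in Claim 12 is a form of the index used in [vD], and of the index map of a topological full group [Mat].

## The main theorem

**Definition 1:** a. An infinite Boolean algebra $B$ is homogeneous if $B\restriction b\cong B$ for every nonzero $b\in B$.

b. A proper quotient of a group is a quotient by a non-trivial normal subgroup.

**Theorem 2 $(ZFC)$:** Let $\mu$ be $\aleph_0$ or a strong limit cardinal of cofinality $\aleph_0$, and let $\lambda=2^{\mu}$. There is a homogeneous Boolean algebra $B$ of cardinality $\lambda$ such that $Aut(B)$ has a homomorphism onto the free abelian group of rank $\lambda$. In particular, $Aut(B)$ is not simple.

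**Corollary 3:** A group is a proper quotient of the automorphism group of some homogeneous Boolean algebra iff it is abelian.

The theorem follows from Claims 10 and 12 below. The corollary is proved at the end.

Convention: We identify $B$ with the algebra of clopen subsets of its Stone space $St(B)$, and automorphisms of $B$ with homeomorphisms of $St(B)$. We write $B^+$ for $B\setminus\{0\}$ and $\bar B$ for the completion of $B$. An element is proper if it is neither $0$ nor $1$. If $F$ is a finite set of automorphisms, then $Fb=\bigvee_{g\in F}gb$.

**Definition 4:** We fix:

a. $\mu$ and $\lambda$ as in Theorem 2. Thus $\lambda=\mu^{\aleph_0}=\lambda^{\mu}$ and $cf(\lambda)>\mu$.

b. The tree $T=\mu^{<\omega}$.

c. The Boolean algebra $B_*$ freely generated by $\{y_\rho:\rho\in T\}$.

**Definition 5:** a. Let $B$ be a subalgebra of $B'$. A reduction of $e'\in B'^+$ is an $e\in B^+$ such that every element of $B^+$ below $e$ meets $e'$. We say that $B$ is regular in $B'$ if every $e'\in B'^+$ has a reduction.

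b. A system is a triple $\mathbf s=(B,G,S)$ such that:

1. $B$ is an atomless Boolean algebra and $B_*$ is regular in $B$.
2. $G$ is the free group on $S$, it acts on $B$, and no $g\in G\setminus\{1\}$ fixes a point of $St(B)$.
3. For every finite $F\subseteq G$, the set $D_F=\{p\in St(B):\{\rho:p\in Fy_\rho\}$ is finite$\}$ is dense.

The size of $\mathbf s$ is $|B|+|G|$.

c. $(B,G,S)\le(B',G',S')$ if $S\subseteq S'$, $B$ is regular in $B'$, and the action of $G$ on $B'$ extends its action on $B$.

d. Let $P,Q\subseteq B$. An element separates $(P,Q)$ if it is above every member of $P$ and disjoint from every member of $Q$. If no element of $B$ does so, $(P,Q)$ is a gap of $B$.

e. A trap of a system $(B,G,S)$ consists of elements $a_n,v_n,d_n$ $(n<\omega)$ and $z_\rho$ $(\rho\in T)$ of $B$ such that:

1. $(v_n:n<\omega)$ is decreasing with infimum $0$, and $a_n\le v_n\setminus v_{n+1}$.
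2. For every finite $F\subseteq G$, we have $d_n\nleq Fv_n$ for all large enough $n$.
3. For every $e\in B^+$, the map $\rho\mapsto e\wedge z_\rho$ is finite-to-one.

**Observation 6:** a. If $B$ is regular in $B'$, then a subset of $B$ with infimum $0$ in $B$ has infimum $0$ in $B'$. Also, a family satisfying 5(e)(3) in $B$ satisfies it in $B'$.

b. The relation $\le$ is transitive, and the union of a chain of systems is a system extending each of them. A gap or trap of all members of the chain is a gap or trap of the union.

c. If $\mathbf s=(B,G,S)$ is a system and $B\subseteq B'\subseteq\bar B$ is a $G$-invariant subalgebra, then $(B',G,S)$ is a system extending $\mathbf s$, and every trap of $\mathbf s$ is a trap of it.

d. If $(v_n:n<\omega)$ is as in 5(e)(1) and $F\subseteq G$ is finite, then $\bigcap_nFv_n$ is nowhere dense.

**Proof:** If $e$ is a reduction of $e'$, then every element of $B$ disjoint from $e'$ is disjoint from $e$. Clause (a) follows; for its second part, apply this to the elements $z_\rho\triangle z_{\rho'}$.

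For (b) and (c), note that a reduction of a reduction is a reduction, and that dense subalgebras are regular. An ultrafilter fixed by $g$ restricts to an ultrafilter fixed by $g$ on any invariant subalgebra, which gives 5(b)(2). Any ultrafilter extending a point of $D_F$ is again in $D_F$, which gives 5(b)(3). The assertions on gaps and traps follow from (a) and the definitions.

For (d), the intersection is a finite union of translates of the nowhere dense set $\bigcap_nv_n$. $\square$

**Claim 7:** Let $\mathbf s=(B,G,S)$ be a system and let $b,c\in B$ be proper. There are a system $\mathbf s'=(B',G',S\cup\{t\})\ge\mathbf s$ of the same size, where $t\notin S$, and an element $y^*\in B'$ such that:

a. $tb=c$.

b. Every gap of $B$ is a gap of $B'$.

c. Every trap of $\mathbf s$ is a trap of $\mathbf s'$.

d. Let $u\in\{y^*,-y^*\}$. No element of $B^+$ is below $u$. If $F_j$ $(j<\omega)$ are pairwise disjoint finite subsets of $G'$, then $\{F_ju:j<\omega\}$ has infimum $0$ in $B'$.

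**Proof:** Let $X=St(B)$ and let $G'$ be free on $S\cup\{t\}$. Let $Y\subseteq X^{G'}$ be the closed set of all $\xi$ such that, for $g\in G$ and $w\in G'$,
$$\xi(gw)=g\xi(w)\qquad\text{and}\qquad \xi(w)\in b\iff\xi(tw)\in c.$$
The group $G'$ acts on $Y$ by $(k\xi)(w)=\xi(wk)$.

Let $R$ be the set of reduced words which are empty or have leftmost letter $t^{\pm1}$. Every element of $G'$ is uniquely of the form $gr$ with $g\in G$ and $r\in R$, so $\xi$ is determined by $\xi\restriction R$. If $1\ne r\in R$, then deleting the leftmost letter of $r$ leaves a word $gr^-$ with $g\in G$ and $r^-\in R$. Call $r^-$ the predecessor of $r$.

Sending a pair $\{w,tw\}$ to its longer member is a bijection onto $R\setminus\{1\}$. Hence the second requirement on $\xi$ amounts to one constraint for each $r\in R\setminus\{1\}$. It says that $\xi(r)$ belongs to one of the four sets $b,-b,c,-c$, and the relevant set is a locally constant function of $\xi(r^-)$. These four sets are nonempty. By induction on the length of $r$, we get:

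$(*)_1$ Let $R_0\subseteq R$ contain $1$ and be closed under predecessors. Every function $R_0\to X$ satisfying the constraints for $r\in R_0$ extends to a member of $Y$. Moreover, if a point is fixed in each of $b,-b,c,-c$, the values on $R\setminus R_0$ can be taken among these four points.

Each constraint is a clopen condition, so this implies:

$(*)_2$ Let $O\subseteq Y$ be open, $\xi\in O$, and $R_1\subseteq R$ finite. There are a finite $R_0$ with $R_1\cup\{1\}\subseteq R_0\subseteq R$ and clopen sets $e_r\ni\xi(r)$ $(r\in R_0)$ such that every member of $\prod_{r\in R_0}e_r$ extends to a member of $O$.

Free groups are residually finite. For each $w\in G'\setminus\{1\}$, choose a finite quotient $K_w$ of $G'$ in which $w$ is non-trivial. Let
$$X'=Y\times2^{G'}\times\prod_{w\ne1}K_w,$$
where $G'$ acts on the second factor by the shift and on each $K_w$ by left multiplication. The second factor ensures that $X'$ has no isolated points. The third ensures that no $w\neq1$ fixes a point. Let $B'$ be the clopen algebra of $X'$, so $|B'|\le|B|+|G'|$.

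Let $\pi:X'\to X$ send a point with first coordinate $\xi$ to $\xi(1)$. This map is continuous and $G$-equivariant. It is onto by $(*)_1$ and open by $(*)_2$. Identify $e\in B$ with $\pi^{-1}[e]$. Clause (a) then holds by the definition of $Y$.

For $e'\in B'^+$, the set $\pi[e']$ is clopen, and it is a reduction of $e'$. Hence $B$ is regular in $B'$. If $e'\in B'$ separates a pair of subsets of $B$, then so does $\pi[e']$. This proves (b).

For $k\in G'$, write $k^{-1}=g_k^{-1}r_k$ with $g_k\in G$ and $r_k\in R$. Then for every $e\in B$:

$(*)_3$ A point of $X'$ with first coordinate $\xi$ is in $ke$ iff $\xi(r_k)\in g_ke$.

Fix a finite $F\subseteq G'$ and let $F_0=\{g_k:k\in F\}$. By $(*)_2$ and 5(b)(3) for $\mathbf s$, every nonempty open subset of $Y$ contains some $\xi$ with $\xi(r_k)\in D_{F_0}$ for all $k\in F$. By $(*)_3$, every point with first coordinate $\xi$ lies in $D_F$. Thus $\mathbf s'$ is a system.

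For (c), by 6(a) we only have to check 5(e)(2) for this $F$. By 6(d), choose a point outside $\bigcap_nF_0v_n$ in each of $b,-b,c,-c$. For large $n$, none of these four points is in $F_0v_n$, and $d_n\nleq F_0v_n$. By $(*)_1$ there is then $\xi\in Y$ such that $\xi(1)\in d_n$ and $\xi(r)\notin F_0v_n$ for all $r\in R$. By $(*)_3$, $d_n\nleq Fv_n$.

Finally, let $y^*$ be the set of points whose second coordinate has value $1$ at the identity. The first assertion of (d) is clear. Each $gu$ is determined by one coordinate of $2^{G'}$, and distinct $g$ give distinct coordinates. A given $e'\in B'^+$ depends on only finitely many of these coordinates. Choose $j$ such that none of them corresponds to a member of $F_j$. Then $e'\nleq F_ju$. $\square$

**Claim 8:** Let $\mathbf s=(B,G,S)$ be a system of size $<\lambda$, let $\Gamma$ be a set of fewer than $\lambda$ gaps of $B$, and let $(a_n,v_n,d_n,z_\rho)$ be a trap of $\mathbf s$. There are a system $\mathbf s'=(B',G,S)\ge\mathbf s$ of the same size and a pair $(P,Q)$ such that:

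a. Every member of $\Gamma\cup\{(P,Q)\}$ is a gap of $B'$.

b. Every trap of $\mathbf s$ is a trap of $\mathbf s'$.

c. Suppose that $B''\supseteq B'$ has an automorphism $h$ with $h(a_n)=d_n$ and $h(y_\rho)=z_\rho$ for all $n,\rho$. Then some element of $B''$ separates $(P,Q)$.

**Proof:** In each of the two cases below we define, for $\lambda$ many branches $\eta$, an element $x_\eta\in\bar B$ and a pair $(P_\eta,Q_\eta)$. As the $a_n$ are pairwise disjoint, it will be immediate that $h(x_\eta)$ separates $(P_\eta,Q_\eta)$ whenever $h$ is as in (c) and $x_\eta\in B'$. We shall take $B'$ to be generated by $B\cup\{gx_\eta:g\in G\}$ for a suitable $\eta$. By 6(c), only clause (a) needs to be arranged.

By a term $\tau(x)$ we mean a Boolean polynomial, with coefficients in $B$, in the translates $gx$ for $g$ in a finite set $F=F_\tau\subseteq G$. Every element of $B'$ has the form $\tau(x_\eta)$. For all $x,x'\in\bar B$,
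$$\tau(x)\triangle\tau(x')\le F(x\triangle x').\tag{$*$}$$

Fix a term $\tau$, with $F=F_\tau$, and a gap $(P',Q')\in\Gamma$. Let $\Lambda_1$ be the set of $\eta$ such that $\tau(x_\eta)$ separates $(P',Q')$. Let $\Lambda_2$ be the set of $\eta$ such that $\tau(x_\eta)$ separates $(P_\eta,Q_\eta)$. There are fewer than $\lambda$ terms and fewer than $\lambda$ members of $\Gamma$, so it suffices to prove that $|\Lambda_1|,|\Lambda_2|\le\mu$. Fix $N$ such that $d_n\nleq Fv_n$ for all $n\ge N$.

**Case I: $\mu=\aleph_0$.** Let $(\sigma_n:n<\omega)$ list $2^{<\omega}$ without repetition. For $\eta\in2^\omega$, let $A_\eta=\{n:\sigma_n\subseteq\eta\}$ and
$$x_\eta=\bigvee_{n\in A_\eta}a_n,\qquad P_\eta=\{d_n:n\in A_\eta\},\qquad Q_\eta=\{d_n:n\notin A_\eta\}.$$

Let $k=|F|$, and suppose that $\eta_0,\dots,\eta_{2k}\in\Lambda_1$ are distinct. Choose $m$ such that the sets $A_{\eta_i}\setminus m$ are pairwise disjoint. Let
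$$e_i=\tau\Big(\bigvee_{n\in A_{\eta_i}\cap m}a_n\Big)\in B,\qquad w_i=F\Big(\bigvee_{n\in A_{\eta_i}\setminus m}a_n\Big)\in\bar B.$$
By $(*)$, $e_i\triangle\tau(x_{\eta_i})\le w_i$. Any $k+1$ of the $w_i$ have meet $0$: when the meet is expanded, each summand involves the same $g\in F$ applied to two disjoint elements.

Let $e=\bigvee_I\bigwedge_{i\in I}e_i$, where $I$ ranges over the subsets of $\{0,\dots,2k\}$ of size $k+1$. Then $e\in B$ and $-e=\bigvee_I\bigwedge_{i\in I}-e_i$. If $r\in P'$, then $r\setminus e_i\le w_i$ for all $i$, so $r\setminus e=0$. If $r\in Q'$, then $r\wedge e_i\le w_i$ for all $i$, so $r\wedge e=0$. Thus $e$ separates a gap of $B$, which is impossible. Hence $|\Lambda_1|\le2k$.

Now let $\eta\ne\eta'$ be in $\Lambda_2$ and let $n=\min(A_\eta\triangle A_{\eta'})$. Then $x_\eta\triangle x_{\eta'}\le v_n$, so by $(*)$,
$$d_n\le\tau(x_\eta)\triangle\tau(x_{\eta'})\le Fv_n.$$
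Therefore $n<N$. It follows that $|\Lambda_2|\le2^N$.

**Case II: $\mu>\aleph_0$.** Here $2^{\aleph_0}<\mu$. For $\eta\in\mu^{\le\omega}$, let
$$x_\eta=\bigvee_{n<lg(\eta)}(a_n\wedge y_{\eta\restriction(n+1)}).$$
Note that $x_\rho\in B$ for $\rho\in T$. For $\eta\in\mu^\omega$, let
$$P_\eta=\{d_n\wedge z_{\eta\restriction(n+1)}:n<\omega\},\qquad Q_\eta=\{d_n\setminus z_{\eta\restriction(n+1)}:n<\omega\}.$$

Let $\rho\in T$ have length $n$. We show that the members of $\Lambda_1$ extending $\rho$ take only finitely many values at $n$. The element $\tau(x_\rho)\in B$ does not separate $(P',Q')$. So there is $e\in B^+$ such that either $e\le r\setminus\tau(x_\rho)$ for some $r\in P'$, or $e\le r\wedge\tau(x_\rho)$ for some $r\in Q'$. By 6(d), we may shrink $e$ so that $e\wedge Fv_l=0$ for some $l\ge n$. Choose $p\in e\cap D_F$, and let $J$ be the finite set
$$\{\sigma(n):\sigma\in T,\ lg(\sigma)>n,\ p\in Fy_\sigma\}.$$

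Suppose that $\rho\subseteq\eta\in\mu^\omega$ and $\eta(n)\notin J$. Then
$$e^*=e\setminus\bigvee_{n\le m<l}Fy_{\eta\restriction(m+1)}$$
contains $p$, so it is nonzero. Also
$$x_\eta\triangle x_\rho\le v_l\vee\bigvee_{n\le m<l}y_{\eta\restriction(m+1)}.$$
By $(*)$, $e^*\wedge\tau(x_\eta)=e^*\wedge\tau(x_\rho)$, so $\eta\notin\Lambda_1$. Thus the initial segments of the members of $\Lambda_1$ form a finitely branching tree, and $|\Lambda_1|\le2^{\aleph_0}$.

Next, let $\rho\in T$ have length $n\ge N$, and let $e=d_n\setminus Fv_n\in B^+$. Suppose that $\rho\subseteq\eta\in\Lambda_2$. As $x_\eta\triangle x_\rho\le v_n$, we get
$$e\wedge z_{\eta\restriction(n+1)}=e\wedge\tau(x_\eta)=e\wedge\tau(x_\rho).$$
By 5(e)(3), this leaves finitely many possibilities for $\eta(n)$. Hence $|\Lambda_2|\le\mu^N\cdot2^{\aleph_0}\le\mu$. $\square$

**Definition 9:** We take the underlying sets of our algebras to be subsets of $\lambda$. A task is either a pair of elements of $\lambda$, or a family $(a_n,v_n,d_n,z_\rho:n<\omega,\rho\in T)$ of elements of $\lambda$. As $\lambda^\mu=\lambda$, there is a list $(\mathbf t_\alpha:\alpha<\lambda)$ in which each task occurs $\lambda$ times.

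We define an increasing continuous chain of systems $\mathbf s_\alpha=(B_\alpha,G_\alpha,S_\alpha)$, and an increasing continuous chain of sets $\Gamma_\alpha$, for $\alpha\le\lambda$. The members of $\Gamma_\alpha$ are gaps of $B_\alpha$, and both $\mathbf s_\alpha$ and $\Gamma_\alpha$ have size at most $|\alpha|+\mu$.

a. $\mathbf s_0=(B_*,\{1\},\emptyset)$ and $\Gamma_0=\emptyset$. This is a system, since the points of $2^T$ with finite support are dense.

b. At limit stages we take unions, using 6(b).

c. If $\mathbf t_\alpha$ is a pair of proper elements of $B_\alpha$, we apply Claim 7 to get $\mathbf s_{\alpha+1}$ and $y^*_\alpha$. We let $\Gamma_{\alpha+1}=\Gamma_\alpha$.

d. If $\mathbf t_\alpha$ is a trap of $\mathbf s_\alpha$, we apply Claim 8 with $\Gamma=\Gamma_\alpha$ to get $\mathbf s_{\alpha+1}$ and $(P,Q)$. We let $\Gamma_{\alpha+1}=\Gamma_\alpha\cup\{(P,Q)\}$.

e. Otherwise we change nothing.

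From now on, $(B,G,S)=\mathbf s_\lambda$ and $X=St(B)$. Clause (c) applies $\lambda$ times, so $|B|=|S|=\lambda$. Every member of $\Gamma_\lambda$ is a gap of $B$. By 6(b), 7(c) and 8(b), a trap of $\mathbf s_\alpha$ remains a trap at every later stage.

**Claim 10:** $B$ is homogeneous.

**Proof:** By 9(c), $B\restriction b\cong B\restriction c$ for all proper $b,c\in B$. Given a proper $b$, split it into disjoint nonzero elements $b_0,b_1$. Then
$$B\restriction b\cong(B\restriction b_0)\times(B\restriction b_1)\cong(B\restriction b)\times(B\restriction-b)\cong B.\qquad\square$$

**Claim 11:** For every $h\in Aut(B)$ there is a finite partition of $X$ into clopen sets, on each of which $h$ agrees with an element of $G$.

**Proof:** Suppose not. By compactness, there is $p\in X$ such that $h$ does not agree with an element of $G$ on any neighborhood of $p$. We first prove:

$(*)$ If $w\in B$ contains $p$ and $E\subseteq G$ is finite, then there are $0\ne a\le v\le w$ with $p\in v\setminus a$ and $h(a)\wedge Ev=0$.

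The closed sets $\{q\in w:h(q)=gq\}$, for $g\in E$, are pairwise disjoint by 5(b)(2). If they covered $w$, they would be clopen, contrary to the choice of $p$. So $\{q\in w:h(q)\notin Eq\}$ is a nonempty open set. It is infinite, as $B$ is atomless, and we can choose $q\ne p$ in it with $h(q)\notin Ep$.

Let $e$ be a clopen set which contains $h(q)$ and misses $Ep\cup Eq$. Let $v=w\setminus E^{-1}e$, so $p,q\in v$. Let $a\le v\wedge h^{-1}(e)$ contain $q$ but not $p$. This proves $(*)$.

We now build a trap from $h$. Let $z_\rho=h(y_\rho)$. The family $(y_\rho:\rho\in T)$ satisfies 5(e)(3) in $B_*$, hence in $B$ by 6(a). As $h$ is an automorphism, so does $(z_\rho:\rho\in T)$.

Put $v_{-1}=1$ and $a_{-1}=0$. By induction on $n$ we choose the following objects, keeping $p\in v_n\setminus a_n$.

1. A stage $\gamma_n$, above all earlier $\gamma_m$, at which 9(c) applies. We require that $B_{\gamma_n}$ contain every $z_\rho$, and $a_m,v_m,d_m$ for $m<n$. This is possible as $cf(\lambda)>\mu$.
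2. The member $u_n$ of $\{y^*_{\gamma_n},-y^*_{\gamma_n}\}$ which contains $p$.
3. A finite set $E_n\subseteq G$, specified below.
4. Elements $a_n\le v_n$ given by $(*)$ for $w=(u_n\wedge v_{n-1})\setminus a_{n-1}$ and $E=E_n$. We let $d_n=h(a_n)$, so $d_n\ne0$ and $d_n\wedge E_nv_n=0$.
5. The family $\mathcal M_n$ of finite sets $F\subseteq G_{\gamma_n}$ which are minimal under inclusion subject to $d_n\le Fv_n$.

Each $\mathcal M_n$ is countable. Otherwise it contains an infinite $\Delta$-system $(F_j:j<\omega)$ of distinct sets of the same size, with root $F_*$. By minimality, $e=d_n\setminus F_*v_n$ is nonzero. But for every $j$,
$$e\le(F_j\setminus F_*)v_n\le(F_j\setminus F_*)u_n.$$
This contradicts 7(d) and 6(a).

We can therefore choose the sets $E_n$, by the usual diagonal enumeration, so that each member of $\bigcup_m\mathcal M_m$ is a subset of $E_n$ for all large $n$.

Let $\gamma=\sup_n\gamma_n<\lambda$. We check that $(a_n,v_n,d_n,z_\rho)$ is a trap of $\mathbf s_\gamma$. Clause 5(e)(3) is inherited from $B$. By 7(d), no element of $B_{\gamma_n}^+$ is below $v_n$. So the $v_n$ have infimum $0$ in $B_\gamma$, and 5(e)(1) holds.

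For 5(e)(2), suppose that $F\subseteq G_\gamma$ is finite and $d_n\le Fv_n$ for infinitely many $n$. As $F\subseteq G_{\gamma_n}$ for large $n$, some fixed $F'\subseteq F$ belongs to $\mathcal M_n$ for infinitely many $n$. For a large such $n$ we also have $F'\subseteq E_n$. Then $d_n\le F'v_n$ and $d_n\wedge F'v_n=0$, which is impossible as $d_n\ne0$.

Choose $\alpha\ge\gamma$ such that $\mathbf t_\alpha$ is this trap. It is still a trap of $\mathbf s_\alpha$, so 9(d) applies and adds a pair $(P,Q)$ to $\Gamma_{\alpha+1}$. This pair is a gap of $B$. By 8(c), applied to $h$, it is separated in $B$, a contradiction. $\square$

**Claim 12:** $Aut(B)$ has a homomorphism onto $\bigoplus_{s\in S}\mathbb Z$.

**Proof:** Fix $p\in X$. By 5(b)(2), the map $w\mapsto wp$ is a bijection from $G$ onto the orbit of $p$. By Claim 11, every $h\in Aut(B)$ preserves this orbit. So $Aut(B)$ acts on the set $G$ by permutations $\hat h$, defined by $h(wp)=\hat h(w)p$. Moreover, for each $h$ there is a finite $E_h\subseteq G$ such that $\hat h(w)\in E_hw$ for all $w$.

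For $s\in S$, let $H_s$ be the set of reduced words whose rightmost letter is $s$, with exponent $+1$. Left multiplication by $g$ does not change the rightmost letter of a word longer than $g$. Hence $\hat h[H_s]\triangle H_s$ is finite.

For sets $C,D$ with finite symmetric difference, let $[C:D]=|C\setminus D|-|D\setminus C|$. This number is invariant under permutations, and $[C:D]+[D:D']=[C:D']$. Therefore
$$\chi_s(h)=[H_s:\hat h[H_s]]$$
defines a homomorphism $\chi_s:Aut(B)\to\mathbb Z$.

If neither $s$ nor $s^{-1}$ occurs in $g$, then $gH_s=H_s$. So $\chi_s(h)=0$ unless $s^{\pm1}$ occurs in a member of $E_h$. Thus $\chi=(\chi_s:s\in S)$ maps $Aut(B)$ into the direct sum.

Finally, $sH_s=H_s\setminus\{s\}$, so $\chi_s(s)=1$, while $\chi_s(s')=0$ for $s'\in S\setminus\{s\}$. Hence $\chi$ is onto. $\square$

As $|B|=|S|=\lambda$, this proves Theorem 2.

**Proof of Corollary 3:** Given an abelian group $A$, choose $\mu\ge|A|$ as in Theorem 2. Then $A$ is a quotient of $Aut(B)$. It is a proper quotient, because $Aut(B)$ contains the non-abelian group $G$.

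The converse is Anderson's commutator argument, which we include for completeness. Let $C$ be homogeneous and let $N\ne\{1\}$ be a normal subgroup of $Aut(C)$. Say that $f\in Aut(C)$ lives on $e$ if it is the identity below $-e$.

Choose $k\in N$ and $e\in C^+$ with $k(e)\wedge e=0$. If $f$ and $g$ live on $e$, then $kfk^{-1}$ commutes with $g$, so $f$ and $g$ commute modulo $N$. By homogeneity, $Aut(C)$ is transitive on the proper elements. So the same conclusion holds for every proper $e$.

Now let $f$ live on $e$ and $g$ on $e'$, where both elements are proper. Choose a proper $e''>e'$ and an automorphism $l$ living on $e''$ such that $l(e')\vee e\ne1$. By the previous paragraph, $g$ is congruent to $lgl^{-1}$ modulo $N$, and $lgl^{-1}$ commutes with $f$ modulo $N$. Hence $f$ and $g$ commute modulo $N$.

It remains to see that such automorphisms generate $Aut(C)$. Given $f\ne1$, choose $e\in C^+$ with $f(e)\wedge e=0$ and $f(e)\vee e\ne1$. Let $i$ be the involution living on $e\vee f(e)$ which agrees with $f$ below $e$. Then $if$ lives on $-e$, and $f=i\cdot if$. Therefore $Aut(C)/N$ is abelian. $\square$
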